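\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Sp}{\operatorname*{Sp}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}\ }
\title{Gaussian Fermionic Integrals for Ising Models\\ on Planar and Nonplanar Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the Gaussian Grassmann integrals needed to represent the partition function of an inhomogeneous Ising model when any number of auxiliary fermions is allowed. If each bond parameter multiplies one fermionic bilinear, one integral suffices exactly for planar graphs, and exactly $4^g$ are needed for every sufficiently fine graph on a surface of genus $g$. If the action may depend arbitrarily on bounded groups of bonds, a periodic lattice of $N$ sites needs either one integral or $e^{\Theta(N)}$ of them. The first case occurs exactly for planar nets of cells with at most three boundary spins.
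\end{abstract}

\sect{1. Introduction.}
The Onsager solution [1] can be recovered from a Pfaffian [2] or, equivalently, from a Gaussian integral over Grassmann variables [3]. On a finite graph $G$ the reduced partition function is
\begin{equation}\label{Q}
Q=\Sp_{(\sigma)}\prod_{e=xy}(1+t_e\sigma_x\sigma_y)=\sum_{F\ \rm even}\ \prod_{e\in F}t_e ,
\end{equation}
where Sp is the normalized spin average and $F$ runs over the sets of bonds with even degree at each site. Plechko [4] gave a direct passage from $Q$ to one Gaussian integral, for the inhomogeneous rectangular lattice and for homogeneous lattices built of three-spin cells. His method uses two freedoms: fermions may be added and removed at will, and several bonds may be merged into a cell. Here we determine how far these freedoms reach.

It is known that $4^g$ Pfaffians suffice in genus $g$ [5], and that nonplanar pieces attached at three sites can be summed out [6]. The converse results known to us concern matrices of a prescribed shape. Gobron [7] proved that a single Pfaffian supported on the graph of half-bonds exists only for planar $G$. Loebl and Masbaum [8] proved that $4^g$ is optimal for signed adjacency matrices of a Fisher graph with fixed signs inside its gadgets. For dimers and arbitrary signs, Pant and Singh [9] recently showed that the largest number of Pfaffians needed in genus $g$ lies between $(8/3)^g$ and $4^g$. None of these results excludes a better choice of fermions. The NP-hardness theorems [10] concern algorithms and give no unconditional bound on the length of a formula.

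We allow any number of fermions, with arbitrary complex and nonlocal constant couplings. Let $\nu(G)$ be the least number of Gaussian integrals with sum $Q$ when each $t_e$ multiplies one bilinear. Let $\nu_r(G)$ be the least number when the action may depend arbitrarily on groups of $r$ bonds. The precise definitions are in Section 2. We prove three statements.

\medskip\noindent{\bf I.} {\em $\nu(G)=1$ if and only if $G$ is planar.}

\medskip\noindent{\bf II.} {\em For each $g\ge1$ there is a number $\rho(g)$ such that $\nu(G)=4^g$ whenever $G$ is embedded in the closed orientable surface of genus $g$ and meets every noncontractible closed curve at least $\rho(g)$ times.}

\medskip\noindent{\bf III.} {\em Let $\Lambda$ be a periodic lattice of dimension $d\ge2$, and $\Lambda_L$ a box of side $L$ with $N$ sites. If $\Lambda$ is a planar net of cells with at most three boundary spins, there is an $r$ with $\nu_r(\Lambda_L)=1$ for all $L$. Otherwise, for every $r\ge2$ there is a $\gamma>0$ such that $e^{\gamma N}\le\nu_r(\Lambda_L)\le2^N$ for all large $L$.}

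\medskip
The lower bounds and the resulting classification are the new part. Statement I removes the restriction on the matrix in [7], and II removes the restriction in [8] for fine graphs. The proof of II also raises the bound $(8/3)^g$ of [9] to the exact value $4^g$. Statement III shows that the three-spin cells of [4], taken with arbitrary interiors and in arbitrary planar arrangements, exhaust the periodic lattices that have a Gaussian representation of this kind.

\sect{2. Grassmann variables.}
For anticommuting variables $\theta_1,\dots,\theta_n$, with $n$ even, and a complex skew matrix $A$,
\begin{equation}
\int d\theta_n\cdots d\theta_1\,e^{S}=\Pf A,\qquad S=\tfrac12\sum_{a,b}\theta_aA_{ab}\theta_b .
\end{equation}
The rank of $S$ is that of $A$. A form has rank at most $r$ exactly when it can be written in terms of $r$ linear combinations of the variables. Since $\int dc^*dc\,e^{\kappa cc^*}=\kappa$, a prefactor can be absorbed by adding a pair of variables.

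We call an integral {\em linear} if its action is
\begin{equation}\label{lin}
S=S_0+\sum_e t_e\,\ell_e\ell'_e ,
\end{equation}
where $S_0$ is any constant quadratic form and $\ell_e,\ell'_e$ are any constant linear forms. Such an integral has degree at most one in each $t_e$. The identity
\begin{equation}\label{rev}
t\,e^{\ell\ell'/t}=t+\ell\ell'=\int db^*db\,\exp(t\,bb^*+b\ell'+b^*\ell)
\end{equation}
shows that the {\em reversal} $f(t_e)\mapsto t_ef(1/t_e)$ preserves linear integrals. In particular, the Pfaffians counted in [7--9] are linear integrals.

An integral has {\em order} $r$ if
\begin{equation}\label{ord}
S=S_0+\sum_j S_j(t),
\end{equation}
where each $S_j(t)$ has rank at most $r$ and depends only on a set $E_j$ of at most $r$ bonds, and each bond lies in at most $r$ of the sets $E_j$. The dependence need not even be continuous, and the bonds of $E_j$ need not be close together. Some such restriction is unavoidable, because $Q=\int dc^*dc\,e^{Qcc^*}$.

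Fix any infinite set $J\subset(-1,1)$, for example a short interval. Then $\nu(G)$, respectively $\nu_r(G)$, is the least number of linear integrals, respectively integrals of order $r$, whose sum equals $Q$ whenever all $t_e\in J$. Each summand has its own variables and its own sets $E_j$. For $\nu$ the equality is a polynomial identity.

We shall use the usual partial integration. Split the variables into $\theta$ and $\xi$. If the $\xi\xi$ block of $S$ is nondegenerate, a shift of $\xi$ by linear forms in $\theta$ gives
\begin{equation}\label{shift}
S\ \to\ S'(\theta)+S''(\xi).
\end{equation}

A linear integral in six parameters becomes a multilinear form on $(\mathbb C^2)^6$ when each $t_i$ is made homogeneous. A {\em singular point} of this form is a choice of six nonzero vectors at which all twelve first derivatives vanish. Its existence does not depend on the bases of the spaces $\mathbb C^2$.

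\step{Lemma 1.} {\em Every linear integral in six parameters has a singular point.}

\smallskip
To prove this, fix $n\ge4$. The data $(S_0,\ell_i,\ell_i')$ fill an affine space. Those with a singular point form an algebraic subset, because $(\mathbb P^1)^6$ is projective. So it suffices to find a nonempty open set of such data.

Start with the data in which the $\ell_i\ell_i'$ are the six products $\theta_a\theta_b$, $a<b\le4$, and $S_0$ is a nondegenerate form in the other variables. For nearby data and small $t$, (\ref{shift}) turns the integral into an analytic factor times
$$M_{12}M_{34}-M_{13}M_{24}+M_{14}M_{23}.$$
The $M_{ab}$ are analytic in $t$ and in the data, and for the starting data they are the six $t_i$. By the implicit function theorem they have a common zero for all nearby data. This zero is a singular point, which proves the lemma. The use of singular points as an obstruction to determinantal formulas goes back to von zur Gathen [11].

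\step{Lemma 2.} {\em Let every form $R_y$ have rank at most $p$, and let all forms $T_z$ be written in the same $w$ linear combinations of the variables, where $w$ is even and $1\le p\le w$. Then the matrix $I_{yz}=\int e^{S_0+R_y+T_z}$ has rank at most $(ew/p)^p$.}

\smallskip
Adding pairs if necessary, choose variables $\theta_1,\dots,\theta_w,\xi$ so that the $T_z$ contain only $\theta$. An upper bound on rank survives limits, so we may assume that the $\xi\xi$ block of $S_0$ is nondegenerate. Make the shift (\ref{shift}) for $S_0$. The form $R_y$ still has rank at most $p$, so $e^{R_y}$ has degree at most $p$. Hence $P_y(\theta)=\int d\xi\,e^{S''+R_y}$ has degree at most $p$. Row $y$ of the matrix is $\int d\theta\,e^{S'+T_z}P_y$, a fixed linear function of $P_y$. The rank is therefore at most $\sum_{j\le p}\binom wj\le(ew/p)^p$, as stated.

The same count of few-particle states underlies the recent bounds on the Gaussian rank of quantum states [12]. There the fermionic state is given. Here we know only the function $Q$, and the fermions are free to be chosen.

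\sect{3. The Ising model on planar and nonplanar graphs.}
We first put the cell formula of [4] in a form valid for any planar arrangement. The sign argument is the standard one; compare [5,8].

Take finitely many cells, each with two or three corners placed at sites. Regard each corner as an edge joining its cell to its site, and assume that the resulting graph is embedded in the plane. Order the corners counterclockwise around each cell and clockwise around each site. Cell $k$ carries the weight $\alpha_k+\sum_{i<j}\alpha_{ij}\sigma_i\sigma_j$, where $i,j$ are its corners. Every vector in $\mathbb C^3$ is a cross product, so we can write $\alpha_{ij}=u_iv_j-u_jv_i$.

Redraw the graph with the cells in an upper row and the sites in a lower row, the corners leaving each of them from left to right in the chosen order. For a set $F$ of corners, even at all cells and sites, let $q(F)$ be the parity of its number of crossings. This is the parity of the permutation between the two orderings of $F$.

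The function $q$ is linear over $\mathbb F_2$. Indeed, the new drawing is an immersion of the thickened plane graph. Represent $F$ and $F'$ by closed curves on that thickened graph. They meet an even number of times there, and their images also meet an even number of times. The difference is the number of crossing pairs $(i,j)\in F\times F'$, which is $q(F+F')-q(F)-q(F')$ modulo 2. Thus $(-1)^{q(F)}=\prod_{i\in F}s_i$ for some signs $s_i$.

Put $\psi_i=s_i(u_ic_k+v_ic_k^*)$ for a corner $i$ of cell $k$. The spin average of the product of the cell weights is then
\begin{equation}\label{cell}
Q=\int\prod_k dc_k^*dc_k\,\exp\Big\{\sum_k\alpha_kc_kc_k^*+\sum_x\ \sum_{i<j\ {\rm at}\ x}\psi_i\psi_j\Big\}.
\end{equation}
To check this, expand the exponential at a site. It is the sum of all ordered even products of its $\psi_i$, since a skew matrix with ones above the diagonal has Pfaffian 1. Regroup the factors by cells. The integral at cell $k$ gives $\alpha_k$ for no corner, $s_is_j\alpha_{ij}$ for two corners, and zero otherwise. The signs $s_i$ cancel the reordering sign, and what remains is the expansion of the spin average.

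For a planar graph take the bonds as cells, with $\alpha_k=t_k$ and $\alpha_{ij}=1$. Then (\ref{cell}) is a linear integral, and reversing all its parameters gives (\ref{Q}). Thus $\nu(G)=1$.

\step{The two Kuratowski graphs.}
Setting $t_e=0$ deletes a bond and setting $t_e=1$ contracts it, so $\nu$ does not increase on passing to a minor. By Wagner's theorem it remains to exclude $K_5$ and $K_{3,3}$. Up to a constant, both partition functions have the form
\begin{equation}\label{Phi}
\Phi=\sum_\omega W(\omega),\qquad W=\prod_\chi f_\chi(\chi(\omega)),\qquad \omega=(\sigma_1,\sigma_2,\sigma_3,\eta)\in\{\pm1\}^4,
\end{equation}
with one monomial $\chi$ for each bond. Six bonds, called {\em free}, have the monomials $\sigma_i$ and $\eta\sigma_i$. The others, called {\em fixed}, are
$$K_5:\ \ \sigma_1\sigma_2,\ \sigma_2\sigma_3,\ \sigma_1\sigma_3,\ \eta;\qquad\quad K_{3,3}:\ \ \sigma_1\sigma_2,\ \sigma_2\sigma_3,\ \eta\sigma_1\sigma_3 .$$
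For $K_5$ the five spins are $1,\eta,\sigma_1,\sigma_2,\sigma_3$, and $f_\chi(\pm1)=1\pm t_\chi$. For $K_{3,3}$ we use the second sum in (\ref{Q}), with $\chi=-1$ on the bonds of $F$, $f_\chi(1)=1$ and $f_\chi(-1)=t_\chi$. View this graph as a hexagon with three long diagonals. Its even subgraphs give the sides the values $\sigma_1,\sigma_2,\sigma_3,\eta\sigma_1,\eta\sigma_2,\eta\sigma_3$ in cyclic order, and give the diagonals the values listed above.

Normalize the fixed bonds to $f_\chi(1)=1$, $f_\chi(-1)=x_\chi$, with $|x_\chi|\ne0,1$. We show that for almost all complex $x$ the form $\Phi$ in the six free vectors $f_\chi$ has no singular point. By Lemma 1 it is then not a linear integral.

Suppose there is a singular point; there $\Phi=0$ by homogeneity. Apply Sard's theorem to the projection of $\{\Phi=0,\ d\Phi\ne0\}$ to the space of $x$. It shows that, for almost all $x$, the derivatives $\partial\Phi/\partial x_\chi$ also vanish at every singular point. Hence $W$ sums to zero on both halves $\{\chi=\pm1\}$, for every bond $\chi$. So $W$ is a combination of the nonconstant monomials that are not bonds. With $\pi=\sigma_1\sigma_2\sigma_3$, these are
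\begin{equation}\label{list}
\begin{array}{ll}
K_5:&\pi,\ \eta\pi,\ \eta\sigma_1\sigma_2,\ \eta\sigma_2\sigma_3,\ \eta\sigma_1\sigma_3;\\[2pt]
K_{3,3}:&\pi,\ \eta\pi,\ \eta\sigma_1\sigma_2,\ \eta\sigma_2\sigma_3,\ \sigma_1\sigma_3,\ \eta .
\end{array}
\end{equation}
Call a free bond {\em rigid} if one of the numbers $f_\chi(\pm1)$ is zero. A rigid bond prescribes the value of $\chi$. There are three cases.

\step{(a) The prescriptions are incompatible.}
An index $i$ prescribes $\eta$ if both $\sigma_i$ and $\eta\sigma_i$ are rigid. In this case both values of $\eta$ must be prescribed. We can name the indices so that $j$ prescribes $\eta_0$, $i$ prescribes $-\eta_0$, and $k$ does not prescribe $-\eta_0$.

Differentiate $\Phi$ with respect to the vanishing entry of $f_{\sigma_i}$, and separately with respect to that of $f_{\eta\sigma_i}$. In the surviving terms $\eta=\eta_0$ and $\sigma_j$ is fixed, while $\sigma_i$ takes opposite values in the two derivatives. After removal of nonzero factors, the two equations read
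$$\sum_{\sigma_k}f_\chi(\pm\sigma_k)\,V(\sigma_k)=0 .$$
Here $\chi$ is the fixed bond containing $\sigma_i\sigma_k$, and $V$ is the product of the other factors containing $\sigma_k$. By the choice of $k$, $V$ is not identically zero. But the determinant of the system is $1-x_\chi^2\ne0$, a contradiction.

\step{(b) The prescriptions are compatible, and some bond $\chi$ is rigid.}
Let $\varepsilon$ be its prescribed value. Then $W\not\equiv0$ and $W=\varepsilon\chi W$. In each list (\ref{list}) exactly one pair of monomials has product $\chi$. Hence $W$ is a multiple of $\varphi(1+\varepsilon\chi)$ for a monomial $\varphi$, and $|W|$ is a nonzero constant on the half $\chi=\varepsilon$.

On this half, two distinct monomials are proportional only if their product is $\chi$; otherwise they are orthogonal. Let $\chi$ be $\sigma_i$ or $\eta\sigma_i$, and let $\chi'$ be the fixed bond containing the other two $\sigma$'s. Then $\chi\chi'$ is $\pi$ or $\eta\pi$, which is not a bond. So the coefficient of $\chi'$ in $\log|W|$ on this half is $-\frac12\log|x_{\chi'}|\ne0$, a contradiction.

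\step{(c) No bond is rigid.}
Now $W$ vanishes nowhere. For $K_5$, (\ref{list}) gives
$$W=\eta\pi\,(a_0+a_1\sigma_1+a_2\sigma_2+a_3\sigma_3+a_4\eta),$$
while the product form (\ref{Phi}) gives
$$\prod_\omega W^{\eta\pi}=1,\qquad \prod_\omega W^{-\chi}=x_\chi^8 .$$
The first equation is not an identity in $a$: at $a_1=\dots=a_4=1$ its left side is $a_0^6(a_0^2-16)/(a_0^2-4)^4$. It therefore confines $a$ to a three-dimensional subset of $\mathbb P^4$. The second equation then confines $x$ to a three-dimensional subset of $\mathbb C^4$, which has measure zero.

For $K_{3,3}$ all nine $t_e$ are now finite and nonzero, and $Q$ vanishes with all its first derivatives. Average over the three spins of one side. This gives $Q=\Sp ABC$, where
$$A=1+t_1t_2\,\tau_1\tau_2+t_2t_3\,\tau_2\tau_3+t_1t_3\,\tau_1\tau_3$$
is the weight of one star, $\tau_i$ are the spins of the other side, and $B,C$ are the weights of the other stars. The functions $A$ and $t_i\,\partial A/\partial t_i$ span all even functions of three spins. Hence $BC\equiv0$, and likewise $AB\equiv AC\equiv0$.

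So the nonzero functions $A,B,C$ have disjoint supports among the four pairs of opposite configurations. One of them, say $A$, is supported on a single pair. Its four coefficients then have equal moduli, which forces $|t_1|=|t_2|=|t_3|=1$. But every star contains a fixed bond, for which $|t|\ne1$.

\medskip
All three cases are impossible, and statement I is proved.

\sect{4. The Ising model on surfaces.}
The inequality $\nu(G)\le4^g$ is the known Pfaffian formula: $Q$ is a linear combination of $4^g$ Pfaffians, in each of which $t_e$ occupies one entry above the diagonal ([5]; [8, Theorem 2]). For the converse we show that a general sum of $4^g$ Pfaffians cannot be shortened, and then realize such a sum on the surface.

Let $D(t)$ be the skew matrix of the form $\sum_{i=1}^m t_i\theta_{2i-1}\theta_{2i}$. Consider the $2^m$-dimensional space of polynomials of degree at most one in each $t_i$. In it, let $X$ be the closure of the set of polynomials $\kappa\Pf(B+D(t))$, with $B$ skew of size $2m$. Every linear integral in $t_1,\dots,t_m$ lies in $X$. To see this, add pairs, perturb the $2m$ forms in (\ref{lin}) to make them independent, take them as variables, and remove the other variables by (\ref{shift}) after perturbing $S_0$.

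Let $X_k$ be the closure of the set of sums of $k$ elements of $X$. Counting parameters gives $\dim X_k\le2m^2k$. If $X_{k-1}=X_k$, then $X_{k-1}$ is stable under addition of elements of $X$. It is then the whole space, because the products $\kappa\prod_i(b_i+t_i)$ lie in $X$ and span. This is the classical argument for secant varieties. Take $k=4^g$, and $m$ so large that $2^m>2m^2k$. Then $X_{k-1}\ne X_k$, and there is a polynomial
\begin{equation}\label{P}
P(t)=\sum_{s\in\mathbb F_2^{2g}}\kappa_s\Pf(B_s+D(t))\ \notin\ X_{4^g-1}.
\end{equation}
Enlarging the matrices to size $2m+2$, we can give the $\kappa_s$ any prescribed nonzero values. We define them by
$$(-1)^{q(h)}=\sum_s\kappa_s(-1)^{s\cdot h},\qquad q(h)=\sum_{a=1}^g h_{2a-1}h_{2a},$$
so that $\kappa_s=\pm2^{-g}$. By Fourier inversion, $(B_s+D(t))_{ij}=\sum_h(-1)^{s\cdot h}\beta^h_{ij}$. Among the $\beta^h_{ij}$ with $i<j$, each parameter $t$ occurs in exactly one. Expanding the Pfaffians gives
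\begin{equation}\label{PM}
P=\sum_M\operatorname{sgn}(M)\,(-1)^{q(h(M))}\prod_{(ij,h)\in M}\beta^h_{ij}.
\end{equation}
Here $M$ runs over the pairings of $2m+2$ points with a label $h$ on each pair, and $h(M)$ is the sum of the labels.

As in [5,8], the surface minus a disc is a rectangle with $g$ pairs of bands. Place it in the upper half-plane, with its lower side on the axis, so that the two bands of each pair cross once and nothing else overlaps. Mark $2m+2$ points on the lower side. For each $i<j$ and each $h$, draw an arc from $i$ to $j$ that passes once through each band $a$ with $h_a=1$ and through no other band. Put the arcs in general position.

The sign of a pairing is given by the parity of the number of crossings between its distinct arcs in the half-plane. Arcs with labels $h,h'$ acquire $q(h+h')-q(h)-q(h')$ of these crossings, modulo 2, from the overlaps of bands. Therefore $\operatorname{sgn}(M)(-1)^{q(h(M))}$ equals $(-1)^{{\rm cr}(M)}$, where ${\rm cr}(M)$ counts the crossings on the surface itself, times signs that depend on single arcs. Absorb those signs into the arc weights $\beta_{ij}^h$.

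Now replace each crossing on the surface by the crossover gadget of matchgate theory [13]. It is a hexagon with vertices $a,x,b,c,y,d$ in this order, sides of weight 1, and a chord $xy$ of weight $-1$. One strand is attached at $a,c$ and the other at $b,d$. Its weighted count of dimer coverings is 1 if no vertex is removed, 1 if $\{a,c\}$ or $\{b,d\}$ is removed, and $-1$ if all four are removed. For any other subset of $\{a,b,c,d\}$ it is 0. Thus each arc is used entirely or not at all, and each crossing of used arcs gives $-1$.

Put the weight of each arc on one of its segments. We obtain a graph $G_g$ embedded in the surface, whose dimer polynomial specializes to $P$. Replacing edges by paths of length three makes it simple. By (\ref{P}), this dimer polynomial is not a limit of sums of fewer than $4^g$ linear integrals. Together with [5], this shows that {\em the largest Pfaffian number of a graph of genus at most $g$ is exactly $4^g$}, which closes the gap in [9].

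To return to spins, fix a dimer covering $M_0$ of $G_g$ and reverse the parameters of its bonds in (\ref{Q}). The result is the generating function of the subgraphs with odd degree at every site. Its part of lowest degree is the dimer polynomial, which is extracted by rescaling all $t_e$ and taking a limit. Reversal and rescaling preserve linear integrals, so $\nu(G_g)\ge4^g$.

Finally, we use a theorem of Robertson and Seymour [14]. For a graph $H$ embedded in a closed surface other than the sphere, there is a $\rho$ such that every graph embedded in that surface, and meeting each noncontractible closed curve at least $\rho$ times, has $H$ as a minor. Taking $H=G_g$ proves II. In particular, the four Pfaffians of a large rectangular lattice on the torus cannot be replaced by three linear integrals.

\sect{5. The Ising models on complicated lattices.}
A {\em periodic lattice} $\Lambda$ is a connected graph with finite degrees on which $\mathbb Z^d$, $d\ge2$, acts freely with finitely many orbits of sites. The box $\Lambda_L$ is induced on the translates of a set of orbit representatives by $\{1,\dots,L\}^d$.

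We call $\Lambda$ a {\em planar net of cells} if it has a translation-invariant set $U$ of sites with the following properties. Each component of $\Lambda-U$, called a cell, is finite and adjacent to at most three sites of $U$. Moreover, the graph $\Lambda_U$ is planar, where $\Lambda_U$ consists of the bonds within $U$ and of bonds joining sites adjacent to a common cell. A cell may contain any finite graph, so $\Lambda$ itself need not be planar.

For such a lattice set $t_e=0$ outside $\Lambda_L$ and average over the spins of each cell. The result is a positive even function of at most three spins. Its logarithm is a constant plus pair terms, so it equals $\kappa\prod(1+\tilde t_{xy}\sigma_x\sigma_y)$; this is the generalized star--triangle transformation [6]. Apply (\ref{cell}) to the bonds of $\Lambda_U$, and absorb each $\kappa$ by a separate pair of variables. Cell sizes and degrees are bounded by periodicity. So the action has the form (\ref{ord}) with $r$ independent of $L$, and $\nu_r(\Lambda_L)=1$.

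On any lattice, each spin configuration contributes a linear integral to (\ref{Q}), so $\nu_r\le2^N$ for $r\ge2$. For the lower bound we compare the ranks of matrices whose rows and columns are governed by two sets of bonds of very different sizes. Unbalanced partitions of this kind are familiar in algebraic complexity [15].

\step{A test graph.}
Let $H_m$ have spins $\sigma_0,\dots,\sigma_m$ and spins $\tau_s$, $s\in\{\pm1\}^m$. It has three kinds of bonds:
\begin{itemize}
\item $m$ {\em probes} $\sigma_0\sigma_i$, with $t=z_i=\pm1$;
\item bonds $\tau_s\sigma_i$, $i\ge1$, with $t=\tanh(\lambda s_i)$;
\item $2^m$ {\em switches} $\tau_s\sigma_0$, with $t=-\tanh(\lambda(m-1))$ when off and $t=1$ when on.
\end{itemize}
Fix $\sigma_0=1$. The probes then force $\sigma_i=z_i$. With only the switch $s$ on, the sum over the $\tau$'s gives
\begin{equation}
Q_{sz}={\rm const}\cdot(1+\tanh h_s(z))\prod_{s'}\cosh h_{s'}(z),\qquad h_s(z)=\lambda(s\cdot z-m+1).
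\end{equation}
We have $h_s(s)=\lambda$, and $h_s(z)\le-\lambda$ for $z\ne s$. So $1+\tanh h_s(z)\to2\delta_{sz}$ as $\lambda\to\infty$, and the matrix $Q_{sz}$ is invertible for large $\lambda$.

Suppose $G$ has $K$ disjoint copies of $H_m$ as a minor. Let $y$ select one switch to be on in each copy, and let $z$ list the states of all probes. Give the remaining bonds of $G$ the values 0 and 1 that produce the minor. The matrix $Q_{yz}$ is then a Kronecker power of $Q_{sz}$, so
\begin{equation}\label{full}
\operatorname{rank}Q_{yz}=2^{mK}.
\end{equation}
Its determinant is a polynomial in the two values of each probe, the two values of each switch, and the single value of each other bond. We have just seen that this polynomial is not zero. Since $J$ is infinite, all these values can be taken in $J$ with (\ref{full}) preserved.

\step{The rank of one integral.}
Evaluate an integral of order $r$ at the same points, obtaining a matrix $I_{yz}$. Call a switch {\em bad} if it shares a set $E_j$ with a probe. If copy $k$ has $b_k$ bad switches, then $\sum_k b_k\le r^2mK$. Group the rows according to which bad switches are on. By the inequality of the means, the number of groups is at most
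$$\prod_k(1+b_k)\le(1+r^2m)^K .$$

Within a group, the terms $S_j$ that involve a probe depend only on $z$. There are at most $rmK$ of them, and each takes at most $2^r$ values of rank at most $r$. So all are written in the same $w=r^22^rmK$ linear forms. The other terms depend only on $y$. At most $rK$ of them differ from their values with all switches off, so the total difference has rank at most $p=2r^2K$. Lemma 2 bounds the rank of the group by $(2^{r-1}em)^{2r^2K}$.

Rank is subadditive, and comparison with (\ref{full}) gives
\begin{equation}\label{exp}
\nu_r(G)\ \ge\ \left[\frac{2^m}{(1+r^2m)\,(2^{r-1}em)^{2r^2}}\right]^K\ \ge\ 2^K
\end{equation}
once $m$ is large enough in terms of $r$. If $\Lambda$ has every finite graph as a minor, a copy of this $H_m$ occurs as a minor in a bounded region. Translates of that region give $K\ge{\rm const}\cdot N$ in large boxes, and so $\nu_r(\Lambda_L)\ge e^{\gamma N}$.

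\step{There is no third case.}
It remains to show that a lattice which omits some finite minor is a planar net of cells. We use a theorem of Esperet, Giocanti and Legrand-Duchesne [16, Theorem 1.2]. A connected, locally finite graph with finitely many orbits of vertices, and with no infinite complete minor, has a tree-decomposition invariant under its automorphisms, with adhesion at most three, in which every torso is planar or has bounded treewidth. Here the adhesion sets are the intersections of adjacent bags, and a torso is a bag with its adhesion sets completed to cliques.

First, deleting $k$ sites from a periodic lattice leaves one infinite component, and the number of sites outside it is bounded by a constant $C_k$. To see this, take a finite connected set $\Delta$ that meets every orbit and meets its own translates by the $d$ unit vectors. At most $k|\Delta|$ translates $\Delta+z$ contain a deleted site. Consider the coordinate hyperplanes of $\mathbb Z^d$ that contain none of these $z$. Their union is connected, since $d\ge2$, and misses at most $(k|\Delta|)^d$ points. So we may take $C_k=|\Delta|(k|\Delta|)^d$.

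Now take any tree-decomposition of adhesion at most $k$. Direct each edge of the tree toward the side that contains the infinite component. The other side has at most $C_k$ sites. There is no infinite directed path, because the sides left behind along it would increase to all of $\Lambda$. So some node is a sink. Each branch at this node contains finitely many sites, so all edges point toward it, and the sink is unique. If $U$ is its bag, every component of $\Lambda-U$ lies in one branch. It is therefore finite, and its neighbours lie in one adhesion set. In particular $U$ is infinite, so no periodic lattice has bounded treewidth.

Apply this to the decomposition of [16]. By uniqueness of the sink, $U$ is translation-invariant, and each cell has at most three neighbours. The graph $\Lambda_U$ is contained in the torso of $U$. It is itself a periodic lattice, so this torso does not have bounded treewidth. Hence the torso is planar, and III is proved.

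\step{Examples.}
Disjoint paths can cross in the cubic lattice, in two coupled square layers, and in the square lattice with both diagonals. These lattices have all finite graphs as minors, so each needs $e^{\Theta(N)}$ integrals.

The same holds for the square lattice in a site-dependent magnetic field. Insert factors $1+t_x\sigma_x$ in (\ref{Q}), and count the $t_x$ as bonds in (\ref{ord}). Take a circuit of AND and NOT gates with $m$ inputs and $2^m$ outputs, output $s$ being true exactly on input $s$. The circuit can be made planar [17]. Represent wires by ferromagnetic bonds and NOT gates by antiferromagnetic bonds. Represent an AND gate by a triangle with energy $ab-2(a+b)c+3c$ in variables $0,1$; this is zero if $c=ab$ and positive otherwise. The ground states are then the correct computations.

Give the inputs and outputs their own spins. Use fields $t_x=\pm1$ on the inputs as probes, and fields $t_x=0,1$ on the outputs as switches. At low temperature the normalized matrix $Q_{sz}$ tends to the identity. Every finite planar graph is a minor of the square lattice, so the derivation of (\ref{exp}) applies unchanged.

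\sect{6. Conclusions.}
With one bilinear per bond, auxiliary fermions do not extend the Gaussian representation to any nonplanar graph, and they do not shorten the $4^g$-term formula on fine graphs of genus $g$. With cell weights, the representation extends to the planar nets of three-spin cells, and every other periodic lattice needs exponentially many integrals.

The lower bounds concern formulas valid for independently varying couplings, as in the inhomogeneous formula of [4], although the range of variation may be arbitrarily small. They do not exclude a formula valid only for homogeneous couplings. We have not estimated $\rho(g)$, and our constant $\gamma$ is small. The value of $\nu(G)$ for a general nonplanar graph remains open.

\end{document}
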